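\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\LIM}{LIM}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Discrepancy of Sums of Three or More Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the hypergraph on $[N]=\{1,\dots,N\}$ whose hyperedges are cut out by sums of $k$ arithmetic progressions. P\v{r}\'{i}v\v{e}tiv\'{y} ($k\geq3$) and Hebbinghaus ($k=2$) showed that its discrepancy is $\Omega(N^{1/2})$, while a random coloring gives $O((kN\log N)^{1/2})$. We prove that $N^{1/2}$ is not the right order for any $k\geq3$: already for sums of three progressions, the discrepancy divided by $N^{1/2}$ tends to infinity. The proof uses the inverse theorem for the Gowers norms and yields no explicit rate. We also give explicit lower bounds for growing $k$. They show that the discrepancy has order exactly $(kN\log N)^{1/2}$ when $(\log N)^{\varepsilon}\leq k\leq(\log N)^{1/4}$.
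\end{abstract}

\section{Introduction}

Let $\HH=(V,\mathcal E)$ be a finite hypergraph. For $f\colon V\to\R$ put
$$\disc(\HH,f):=\max_{E\in\mathcal E}\Big|\sum_{x\in E}f(x)\Big|.$$
The discrepancy $\disc(\HH)$ is the minimum of $\disc(\HH,\chi)$ over the colorings $\chi\colon V\to\{-1,1\}$.

The classical arithmetic example is the hypergraph of arithmetic progressions in $[N]$. Roth~\cite{roth} obtained the lower bound $\Omega(N^{1/4})$ by a mean square argument. Beck~\cite{beck} matched it up to logarithms, and Matou\v{s}ek and Spencer~\cite{ms96} matched it up to a constant. Mean square bounds also give the true order for progressions in grids and for progressions modulo a prime, as Fox, Xu and Zhou~\cite{fxz1,fxz2} proved.

This paper concerns the hypergraph $\HH_{kAP}$ of sums of $k$ arithmetic progressions. Its vertex set is $[N]$, and its hyperedges are the sets
$$\{a+j_1\delta_1+\dots+j_k\delta_k\mid j_i\in\Z,\ 0\leq j_i<L_i\}\cap[N]$$
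with $a\in\Z$ and $\delta_i,L_i\in[N]$. Its discrepancy is non-decreasing in $k$. Hebbinghaus~\cite{h04} introduced it and proved the lower bound $\Omega(N^{k/(2k+2)})$. P\v{r}\'{i}v\v{e}tiv\'{y}~\cite{p06} raised this to $\Omega(N^{1/2})$ for $k\geq3$, and the main theorem of Hebbinghaus~\cite{h07} gives $\Omega(N^{1/2})$ for $k=2$ as well. In the other direction, there are $N^{O(k)}$ hyperedges, so a random coloring shows
\begin{equation}\label{random}
\disc(\HH_{kAP})=O\big((kN\log N)^{1/2}\big).
\end{equation}

The examples above suggest that $N^{1/2}$ should be the true order for every fixed $k\geq2$, and we know of no earlier lower bound of larger order. We show that this fails for every $k\geq 3$.

\begin{theo}\label{MainTheo}
\begin{itemize}
\item[(i)] For every $k\geq3$ we have $\disc(\HH_{kAP})/N^{1/2}\to\infty$ as $N\to\infty$.
\item[(ii)] More generally, for every $K>0$ there is an $\varepsilon>0$ such that $\disc(\HH_{3AP},f)>K$ for all $N$ and all $f\colon[N]\to[-\varepsilon,\varepsilon]$ with $\sum_xf(x)^2=1$.
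\end{itemize}
\end{theo}

Part (i) follows from part (ii) with $f=N^{-1/2}\chi$. The proof is by compactness. It gives no explicit rate, and we do not determine the exact order for fixed $k\geq3$. When $k$ grows with $N$, a different argument gives explicit bounds, which reach~(\ref{random}).

\begin{theo}\label{ManyTheo}
There is an absolute constant $c>0$ such that for all large $N$ and all integers $2\leq k\leq(\log N)^{1/4}$ and $1\leq j\leq k$,
\begin{equation}\label{many}
\disc(\HH_{kAP})\geq c^{\,j}\big(kN\min\{(k/j)^j,\log N\}\big)^{1/2}.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] $\disc(\HH_{kAP})=\Omega(e^{c'k}N^{1/2})$ for $2\leq k\leq\log\log N$, where $c'>0$ is absolute.
\item[(ii)] For fixed $\varepsilon>0$ and $(\log N)^\varepsilon\leq k\leq(\log N)^{1/4}$,
$$\disc(\HH_{kAP})=\Theta_\varepsilon\big((kN\log N)^{1/2}\big).$$
\end{itemize}
\end{theo}

For (i) take $j=\max\{1,\lfloor(c/e)^2k\rfloor\}$ in~(\ref{many}). For (ii) take $j=\lceil2/\varepsilon\rceil$ and use~(\ref{random}).

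Here is the idea behind Theorem~\ref{MainTheo}. If $f$ has bounded discrepancy and Fourier transform $F$, then smooth truncations of $\sum F(m\alpha+n\beta)/(mn)$ are bounded for most $\alpha,\beta$. This cannot happen if $F$ behaves randomly, because the harmonic series diverges. Otherwise $F$ correlates with a function on a nilmanifold, and we find a divergence of the same kind as that of $\sum\sin(mn\theta)/(mn)$, a series studied by Garaev~\cite{garaev}. The forms $m\alpha+n\beta$ have no constant term, so this second divergence is visible only at rational points of the nilmanifold. These form a null set, and Lemmas~\ref{continuity}--\ref{circle} deal with that difficulty.

\section{Bohr Sets as Hyperedges}

Write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\Z$. For a function $u$ on $\T^d$ let $\widehat u(m)=\int u(y)e(-m\cdot y)\,dy$. In this section $N$ is large, $f\colon[N]\to\R$, and
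$$F(\xi):=\sum_{x\in[N]}f(x)e(x\xi).$$
We use Bernstein's inequality $\|F'\|_\infty\leq2\pi N\|F\|_\infty$.

Let $Q\in[N]$ and $\delta_1,\dots,\delta_d\in[Q]$, and let $J_1,\dots,J_d$ be intervals of integers with $\sum|J_i|+N/Q+1\leq N$. Then
\begin{equation}\label{modular}
\{x\in[N]\mid x\equiv j_1\delta_1+\dots+j_d\delta_d \pmod Q\text{ for some }j_i\in J_i\}
\end{equation}
is a hyperedge of $\HH_{(d+1)AP}$, the last progression having difference $Q$.

The first lemma also follows, with another constant, from the Main Lemma of~\cite{h07}.

\begin{lemma}\label{flat}
We have $\|F\|_\infty\leq30\disc(\HH_{2AP},f)$.
\end{lemma}

\begin{proof}
Put $K=\disc(\HH_{2AP},f)$ and let $|F|$ be maximal at $\xi$. Choose a reduced fraction $b/Q$ with $Q\leq N$ and $|\xi-b/Q|\leq1/(QN)$. If $Q\leq12$, partial summation in each residue class modulo $Q$ gives $|F(\xi)|\leq(Q+2\pi)K$.

If $Q\geq13$, Bernstein's inequality gives $|F(\xi)|\leq2|F(b/Q)|$. For $L\leq Q$, the set of $x\in[N]$ with $bx\bmod Q\in\{0,\dots,L-1\}$ is a disjoint union of at most two hyperedges~(\ref{modular}) with $d=1$. Partial summation in $L$ gives $|F(b/Q)|\leq2(1+2\pi)K$.
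\end{proof}

It is classical that Bohr sets are comparable to generalized progressions (see~\cite{tv}). We need a version in which the shape is prescribed. For $2\leq d\leq(\log N)^{1/4}$ set
$$\eta:=\frac1{10d^2},\qquad\tau:=N^{-1/(d+1)-\eta}.$$
Call $\alpha\in\T^d$ \emph{bad} if some integer $1\leq x\leq\tau N$ satisfies $\|x\alpha_i\|\leq\tau$ for all $i$, and \emph{good} otherwise. The bad points have measure at most $2^dN^{-(d+1)\eta}$.

\begin{lemma}\label{transfer}
Let $\alpha\in\T^d$ be good. Let $U$ be a real $d\times d$ matrix such that $U$ and $U^{-1}$ have norm at most $\log N$ and $P=U(0,1)^d$ maps injectively into $\T^d$. Let $\kappa$ be a trigonometric polynomial on $\T^d$ of degree at most $\log N$ in each variable. Then
$$\Big|\sum_xf(x)(\kappa*1_P)(x\alpha)\Big|\leq2\|\kappa\|_1\disc(\HH_{(d+1)AP},f).$$
\end{lemma}

\begin{proof}
Put $K=\disc(\HH_{(d+1)AP},f)$ and lift $\alpha$ to $\R^d$. Write $X\lesssim Y$ for $X\leq(\log N)^{O(d)}Y$. The suppressed factor is $N^{o(\eta)}$. The lattice
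$$\mathcal L=\{(N(a\cdot\alpha-b),a)\mid a\in\Z^d,\ b\in\Z\}$$
has covolume $N$ and dual $\{(x/N,n-x\alpha)\mid x\in\Z,\ n\in\Z^d\}$. As $\alpha$ is good, every nonzero dual vector is longer than $\tau$. Mahler's transference theorem~\cite{cassels} therefore gives a basis of $\mathcal L$ whose vectors have length at most $d^{O(d)}/\tau$.

Let $R=N^{3\eta}/\tau$, so that $R^d\leq N^{1-\eta}$. Let $u_1,\dots,u_d$ be the rows of $U^{-1}$. Express the vectors $(0,Ru_i)$ in our basis and round the coefficients. This gives an integer $d\times(d+1)$ matrix, with entries of size $N^{O(1)}$ by Cramer's rule.

We change this matrix slightly so that it has rank $d$ modulo every prime. Suppose its upper left $(i-1)\times i$ block has full rank modulo every prime. Changing one entry of row $i$ by at most $1$, we make the upper left $i\times i$ minor $\Delta$ nonzero. The upper left $i\times(i+1)$ block then has full rank modulo every prime, provided that its last entry avoids one residue class modulo each prime dividing $\Delta$. By Iwaniec~\cite{iwaniec}, the gaps between integers coprime to $\Delta$ are $O(\log^2(2|\Delta|))$. By the Chinese remainder theorem, it thus suffices to move that entry by $O(d^2\log^2N)$.

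We obtain vectors $(N(a_i\cdot\alpha-b_i),a_i)\in\mathcal L$ at distance $\lesssim RN^{-3\eta}$ from $(0,Ru_i)$. If $A$ has rows $a_i$ and $b=(b_i)$, the rank condition says that $b$ generates $\Z^d/A\Z^d$. Put $\alpha'=A^{-1}b$ and $Q=|\det A|$. Then
$$\|RA^{-1}-U\|\lesssim N^{-3\eta},\qquad|\alpha-\alpha'|\lesssim N^{-1-3\eta},$$
and $Q=(1+o(1))R^d/|\det U|$ lies between $2$ and $N$. The parallelepiped $P'=RA^{-1}[N^{-2\eta},1-N^{-2\eta}]^d$ is contained in $P$, and $P\setminus P'$ has volume $\lesssim N^{-2\eta}$.

Choose $\delta_i\in[Q]$ such that $\delta_ib$ is congruent to the $i$th unit vector modulo $A\Z^d$. For any $y$, we have $x\alpha'\in y+P'+\Z^d$ if and only if $xb$ is congruent modulo $A\Z^d$ to an integer point of the axis-parallel box $A(y+P')$. This condition defines a hyperedge~(\ref{modular}) with $|J_i|\leq R+1$. Integrating against $\kappa(y)$ gives
$$\Big|\sum_m\widehat\kappa(m)\widehat{1_{P'}}(m)F(m\cdot\alpha')\Big|=\Big|\sum_xf(x)(\kappa*1_{P'})(x\alpha')\Big|\leq K\|\kappa\|_1.$$
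The sum over $m$ has $\lesssim1$ terms. By Lemma~\ref{flat} and Bernstein's inequality, replacing $P',\alpha'$ by $P,\alpha$ changes it by $\lesssim N^{-2\eta}K\|\kappa\|_1$.
\end{proof}

\section{Higher Order Fourier Analysis}

The $2^s$th power of the Gowers norm $\|u\|_{U^s}$ is the average of $\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}u(x+\omega\cdot h)$, where $\mathcal C$ is complex conjugation. The average runs over all parallelepipeds in the domain of $u$, which will be $\T$, a cyclic group or an interval $[L]$.

A nilmanifold is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a discrete cocompact subgroup. It carries an invariant probability measure. We regard functions on it as right $\Gamma$-invariant functions on $G$. The set $\log\Gamma$ spans a rational form of the Lie algebra and lies between two additive lattices of that form~\cite[Chapter 5]{cg}. A \emph{horizontal character} is a continuous homomorphism $\vartheta\colon G\to\R$ with $\vartheta(\Gamma)\subseteq\Z$. The next lemma collects the known results that we need.

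\begin{lemma}\label{facts}
\begin{itemize}
\item[(i)] Let $u_1,\dots,u_t$ be continuous on $\T$ and bounded by $1$, where $t\leq s+1$. For distinct integers $n_i$,
$$\Big|\iint\prod_iu_i(\alpha+n_i\beta)\,d\alpha\,d\beta\Big|\leq\min_i\|u_i\|_{U^{s+1}}.$$
\item[(ii)] Given $s$ and $\delta>0$, there are finitely many nilmanifolds and a constant $c>0$ with the following property. If $u\colon[L]\to\mathbb C$ satisfies $|u|\leq1$ and $\|u\|_{U^{s+1}}\geq\delta$, then $|\sum_{l\in[L]}u(l)\psi(g^lx)|\geq cL$ for one of these nilmanifolds $G/\Gamma$, some $g,x\in G$, and some function $\psi$ on $G/\Gamma$ with $|\psi|\leq1$ and Lipschitz constant at most $1/c$.
\item[(iii)] Let $\Psi$ be continuous on a nilmanifold $G/\Gamma$ and let $\varepsilon>0$. There is a finite set of nonzero horizontal characters such that
$$\limsup_{L\to\infty}\Big|\frac1L\sum_{l\in[L]}\Psi(g^l)-\int\Psi\Big|\leq\varepsilon$$
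for every $g\in G$ at which none of them takes an integer value.
\end{itemize}
\end{lemma}

Part (i) follows by Riemann sums from the generalized von Neumann inequality modulo a prime~\cite[Chapter 11]{tv}. Part (ii) is the inverse theorem of Green, Tao and Ziegler~\cite{gtz}. Part (iii) is obtained by letting $L\to\infty$ in the quantitative Leibman theorem of Green and Tao~\cite[Theorem 1.16]{gt}.

We will work with nilmanifolds $W/\Lambda$ of a special kind, which we call \emph{free}. Here $W=W_1\oplus W_2\oplus\cdots$ is a free nilpotent real Lie algebra of some step on a finite-dimensional space $W_1$. It is a group under the Baker--Campbell--Hausdorff product $w\cdot w'$, and Lebesgue measure is its Haar measure. The subgroup $\Lambda$ is the integer span of a basis of homogeneous vectors with rational structure constants. The word ``rational'' refers to this basis. The circle $\R/\Z$ is the simplest example. A sequence $X_\nu\in\Lambda\cap W_1$ is \emph{generic} if every proper rational subspace of $W_1$ contains $X_\nu$ for only finitely many $\nu$.

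An inverse theorem on the circle in terms of closed one-parameter orbits is due to Szegedy~\cite{szegedy}. We derive the form we need from Lemma~\ref{facts}(ii), using a construction of Manners~\cite{manners}.

\begin{lemma}\label{inverse}
Let $F_\nu$ be uniformly bounded continuous functions on $\T$ with $\inf_\nu\|F_\nu\|_{U^{s+1}}>0$. After passing to a subsequence, there are a free nilmanifold $W/\Lambda$, a continuous function $\psi$ on it, a generic sequence $X_\nu$ and an integer $R\geq1$ such that $\int_0^1F_\nu(R\xi)\psi(\xi X_\nu)\,d\xi$ is bounded away from $0$.
\end{lemma}

\begin{proof}
Sample $F_\nu$ at the points $l/(3L)$. Take $L=L_\nu$ so large that the Gowers norm on $\Z/3L\Z$ is still bounded below and $F_\nu$ varies by $o(1)$ between consecutive points. By the triangle inequality, the restriction to one third $I$ of $(0,1]$ has norm bounded below. Parallelepipeds modulo $3L$ inside an interval of length $L$ are integer parallelepipeds, so Lemma~\ref{facts}(ii) applies. By the Arzel\`a--Ascoli theorem we may pass to a subsequence on which $I$, $G/\Gamma$ and $\psi$ are fixed and
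$$\frac1{3L}\sum_{l/(3L)\in I}F_\nu\big(l/(3L)\big)\psi(g_\nu^lx_\nu)$$
is bounded away from $0$.

Let $\mathfrak g=\mathfrak g_0=\mathfrak g_1\supseteq\mathfrak g_2\supseteq\cdots$ be the lower central series of the Lie algebra of $G$. Let $\mathcal P(G)$ be the group of maps $p(t)=\exp(\sum_{i\geq0}t^iZ_i)$ with $Z_i\in\mathfrak g_i$. Form the nilpotent group $\widetilde G=\mathcal P(G)\rtimes\{T^u\mid u\in\R\}$, where $T^upT^{-u}=p(\cdot-u)$. The elements $pT^l$ with $p(\Z)\subseteq\Gamma$ and $l\in\Z$ form a discrete cocompact subgroup $\widetilde\Gamma$. For a continuous $\varphi$ of compact support on $\R$, the formula
$$\widetilde\psi(pT^u):=\sum_{t\in u+\Z}\varphi(t)\psi(p(t))$$
defines a continuous function on $\widetilde G/\widetilde\Gamma$.

We use this construction twice. First take $p_\nu(t)=g_\nu^tx_\nu$, and let $\varphi$ be a probability density supported in $[0,1]$. Then
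$$\widetilde\psi(T^{-3L\xi}p_\nu)=\sum_l\varphi(l-3L\xi)\psi(g_\nu^lx_\nu),$$
and $\xi\mapsto T^{-3L\xi}p_\nu$ belongs to $\mathcal P(\widetilde G)$. After renaming, we may thus assume that $\int_IF_\nu(\xi)\psi(p_\nu(\xi))\,d\xi$ is bounded away from $0$, with $p_\nu\in\mathcal P(G)$.

Next take $\varphi$ supported in $(0,1)$ and close to $1_I$ in $L^1$. Then $\int_0^1F_\nu(\xi)\widetilde\psi(p_\nu T^\xi)\,d\xi$ is bounded away from $0$. Along a subsequence write $p_\nu=y_\nu\gamma_\nu$, with $\gamma_\nu\in\widetilde\Gamma$ and $y_\nu$ convergent. We have $p_\nu T^\xi\widetilde\Gamma=y_\nu(\gamma_\nu T\gamma_\nu^{-1})^\xi\widetilde\Gamma$. Absorb $\lim y_\nu$ into $\widetilde\psi$ and rename again. Now $\int_0^1F_\nu(\xi)\psi(\exp\xi X_\nu)\,d\xi$ is bounded away from $0$, with $X_\nu\in\log\Gamma$.

Let $W_1$ be a minimal rational subspace of $\mathfrak g$ containing $X_\nu$ for infinitely many $\nu$, and keep only these $\nu$. Let $W$ be free on $W_1$, of the same step as $G$. It has a natural rational homomorphism to $\mathfrak g$. Multiply a homogeneous rational basis of $W$ by a sufficiently divisible integer. Its integer span $\Lambda$ is then a subgroup and maps into $\log\Gamma$, so $\psi$ pulls back to $W/\Lambda$. For a fixed integer $R$, all $RX_\nu$ lie in $\Lambda$, and they form a generic sequence. Replacing $\xi$ by $R\xi$ leaves the integral of the periodic integrand unchanged.
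\end{proof}

\section{Proof of the Lower Bound for Three Progressions}

A \emph{weight} is a finitely supported function $a\colon\Z\to\mathbb C$ with $a(0)=0$. Put $\|a\|_*=\int_0^1|\sum_na(n)e(nt)|\,dt$. This norm does not increase if $a$ is multiplied by a character, restricted to a residue class, or replaced by $n\mapsto a(ln)$ for an integer $l\geq1$. For real $M>0$, the Fej\'er weight $w_M(n)=\max\{0,1-|n|/M\}$, $n\neq0$, has $\|w_M\|_*\leq2$. For weights $a,b$ define
$$S_{a,b}[u(m,n)]:=\sum_{\substack{mn\neq0\\ \gcd(m,n)=1}}\frac{a(m)b(n)}{mn}\,u(m,n).$$
A sequence of continuous functions $F_\nu$ on $\T$ is \emph{$C$-tame} if $\|F_\nu\|_\infty\leq C$ and, for every fixed pair of weights,
$$\big|S_{a,b}[F_\nu(m\alpha+n\beta)]\big|\leq C\|a\|_*\|b\|_*$$
outside a set of $(\alpha,\beta)\in\T^2$ whose measure tends to $0$.

\begin{lemma}[Main Lemma]\label{mainlemma}
If $(F_\nu)$ is $C$-tame and $\max_x|\widehat{F_\nu}(x)|\to0$, then $\|F_\nu\|_2\to0$.
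\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{MainTheo}]
Suppose (ii) fails for $K$. Then there are $f_\nu\colon[N_\nu]\to\R$ with $\sum f_\nu^2=1$, $\max|f_\nu|\to0$ and $\disc(\HH_{3AP},f_\nu)\leq K$. Necessarily $N_\nu\to\infty$. The transforms $F_\nu$ satisfy $\|F_\nu\|_2=1$, and $\|F_\nu\|_\infty\leq30K$ by Lemma~\ref{flat}.

Apply Lemma~\ref{transfer} with $d=2$, $\widehat\kappa(m,n)=a(m)b(n)$ and $P=(0,u)\times(0,v)$, and integrate over $u,v\in[1/\log N_\nu,1]$. Since $\int_0^1\widehat{1_{(0,u)}}(m)\,du=1/(2\pi im)$ for $m\neq0$, every good $(\alpha,\beta)$ satisfies
$$\Big|\sum_{mn\neq0}\frac{a(m)b(n)}{mn}F_\nu(m\alpha+n\beta)\Big|\leq(8\pi^2K+o(1))\|a\|_*\|b\|_*.$$
By M\"obius inversion, $S_{a,b}[F_\nu(m\alpha+n\beta)]$ is a finite combination of such sums. The $l$th one has coefficient $\mu(l)/l^2$, weights $a(l\,\cdot),b(l\,\cdot)$ and point $(l\alpha,l\beta)$. Hence $(F_\nu)$ is $140K$-tame, contradicting the Main Lemma.
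\end{proof}

The Main Lemma rests on four further lemmas. For a free nilmanifold $W/\Lambda$, let $W^{[d]}$ be the group, under the pointwise product, of maps $p=\sum_ip_i$ in which $p_i\colon\R^d\to W_i$ is a homogeneous polynomial of degree $i$. The maps with $p(\Z^d)\subseteq\Lambda$ form a discrete cocompact subgroup. Denote the quotient by $Z_d$. Evaluation at $1$ identifies $Z_1$ with $W/\Lambda$. Groups of this type describe nilsequences along linear forms; see Leibman~\cite{leibman} and, for forms that are not translation invariant, Altman~\cite{altman}.

\begin{lemma}\label{limit}
Let $(F_\nu)$ be $C$-tame and $(X_\nu)$ generic. There is a $\Phi\in L^\infty(W/\Lambda)$ such that, along a subsequence,
\begin{equation}\label{weak}
\int_0^1F_\nu(\xi)\psi(\xi X_\nu)\,d\xi\to\int\Phi\psi
\end{equation}
for all continuous $\psi$ on $W/\Lambda$. Moreover, for all weights $a,b$,
\begin{equation}\label{pattern}
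\big|S_{a,b}[\Phi(p(m,n))]\big|\leq C\|a\|_*\|b\|_*\quad\text{for almost every }p\in W^{[2]}.
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\in\R^d$ define $p_{\nu,\alpha}\in W^{[d]}$ by $p_{\nu,\alpha}(v)=(v\cdot\alpha)X_\nu$. The map $\alpha\mapsto p_{\nu,\alpha}$ is a homomorphism and induces a map $\T^d\to Z_d$. We claim that for continuous $\Psi$,
\begin{equation}\label{equi}
\int_{\T^d}\Psi(p_{\nu,\alpha})\,d\alpha\to\int_{Z_d}\Psi.
\end{equation}
Since $[W_1,W_i]=W_{i+1}$, the commutator subgroup of $W^{[d]}$ is $\{p\mid p_1=0\}$. So a nonzero horizontal character has the form $\vartheta(p)=\sum_j\vartheta_j(p_1(e_j))$, where the $e_j$ are the unit vectors and the $\vartheta_j$ are linear, integer-valued on $\Lambda\cap W_1$, and not all zero. Fix $\omega\in\R^d$ with $1,\omega_1,\dots,\omega_d$ linearly independent over $\mathbb Q$. By genericity, $\vartheta(p_{\nu,\omega})=\sum_j\omega_j\vartheta_j(X_\nu)$ is not an integer for large $\nu$. The multiples of $\omega$ are equidistributed in $\T^d$, so Lemma~\ref{facts}(iii) with $g=p_{\nu,\omega}$ proves~(\ref{equi}).

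Along a subsequence, the left side of~(\ref{weak}) converges for all continuous $\psi$. By~(\ref{equi}) with $d=1$, the limit has modulus at most $C\int|\psi|$. This defines $\Phi$.

Next we show that for coprime $m,n$ and continuous $\Psi$ on $Z_2$,
\begin{equation}\label{joint}
\iint F_\nu(m\alpha+n\beta)\Psi(p_{\nu,(\alpha,\beta)})\,d\alpha\,d\beta\to\int_{Z_2}\Phi(p(m,n))\Psi(p)\,dp.
\end{equation}
A change of variables in $SL_2(\Z)$ reduces this to $(m,n)=(1,0)$. The fibers of the map $Z_2\to W/\Lambda$, $p\mapsto p(1,0)$, are the orbits of the subgroup $H=\{r\in W^{[2]}\mid r(1,0)=0\}$. If $\Psi$ is constant on fibers, (\ref{joint}) is just~(\ref{weak}). Subtracting the fiber average, which is continuous, we may assume that $\Psi$ is orthogonal to all $H$-invariant functions. By~(\ref{equi}) with $d=3$,
$$\int\Big|\int\Psi(p_{\nu,(\alpha,\beta)})\,d\beta\Big|^2d\alpha\to\int_{Z_3}\Psi(p')\overline{\Psi(p'')}\,dp,$$
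where $p'(x,y)=p(x,y,0)$ and $p''(x,y)=p(x,0,y)$. For $r\in H$, multiplying $p$ on the left by $(x,y,z)\mapsto r(x,y)$ replaces $p'$ by $r\cdot p'$ and leaves $p''$ unchanged. Hence the bounded functional $\Psi'\mapsto\int\Psi'(p')\overline{\Psi(p'')}\,dp$ on $L^2(Z_2)$ is represented by an $H$-invariant function, and so it vanishes at $\Psi$. By Cauchy--Schwarz the left side of~(\ref{joint}) tends to $0$, which is the value of the right side.

Finally, (\ref{equi}), (\ref{joint}) and tameness give
$$\Big|\int S_{a,b}[\Phi(p(m,n))]\,\Psi(p)\,dp\Big|\leq C\|a\|_*\|b\|_*\int|\Psi|$$
for all continuous $\Psi$. This implies~(\ref{pattern}).
\end{proof}

A function $\Phi$ is \emph{essentially continuous} at $w$ if there is a value $c$ such that, for every $\varepsilon>0$, we have $|\Phi-c|\leq\varepsilon$ almost everywhere in some neighborhood of $w$. By Lebesgue's differentiation theorem, $c=\Phi(w)$ at almost all such points.

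\begin{lemma}\label{continuity}
Let $W/\Lambda$ be free, and let $\Phi\in L^\infty(W/\Lambda)$ satisfy~(\ref{pattern}) for $a=1_{\{1\}}$ and all weights $b$. Then $\Phi$ is essentially continuous at almost every point.
\end{lemma}

\begin{proof}
For a bounded measurable real function $u$ on $W$, let $u^\uparrow(w)$ and $u^\downarrow(w)$ be its essential upper and lower limits at $w$. The linear maps $\pi_n(p)=p(1,n)$ satisfy $\pi_{n'}(\ker\pi_n)=W$ for $n'\neq n$.

Suppose that a finite sum of bounded measurable real functions satisfies $\sum_nu_n(\pi_np)\leq B$ almost everywhere. We claim that any one $u_n$ may be replaced by $u_n^\uparrow$. Convolve the inequality with a centered Gaussian measure on $\ker\pi_n$. The $n$th term is unchanged, and all other terms become continuous. So the new inequality holds with $u_n^\uparrow$ in place of $u_n$. As the variance tends to $0$, the other terms return to their original values almost everywhere. This proves the claim.

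Let $u$ be the real or imaginary part of $\Phi$. Apply the claim to each term in turn of the two inequalities $\pm\sum_nw_M(n)u(\pi_np)/n\leq2C$, and add the results. This gives
$$\sum_{n\neq0}\frac{w_M(n)}{|n|}(u^\uparrow-u^\downarrow)(\pi_np)\leq4C$$
almost everywhere. Each $\pi_n\colon Z_2\to W/\Lambda$ preserves measure. Integrating and letting $M\to\infty$, we obtain $\int(u^\uparrow-u^\downarrow)=0$.
\end{proof}

We now restrict $\Phi$ to a circle. Let $\ell$ be an odd positive integer. Call $h\in L^\infty(\T)$ \emph{$\ell$-admissible} if there are a constant $C$ and positive integers $q_z$, $z\in\mathbb Q$, such that
\begin{equation}\label{admissible}
\big|S_{a,b}[h(z+\theta m^\ell n)]\big|\leq C\|a\|_*\|b\|_*\quad\text{for almost every }\theta
\end{equation}
holds for every weight $b$ in each of the following two cases:
\begin{itemize}
\item[(a)] $z\in\R$ and $a=1_{\{1\}}$;
\item[(b)] $z\in\mathbb Q$ and $a$ is a weight supported on $1+q_z\Z$.
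\end{itemize}

\begin{lemma}\label{restriction}
Suppose that $\Phi\in L^\infty(W/\Lambda)$ satisfies~(\ref{pattern}) for all weights and is not invariant under left translation by $[W,W]$. Then there is a non-constant $\ell$-admissible function for some odd $\ell$.
\end{lemma}

\begin{proof}
Put $\Delta(w)=\|\Phi(w\,\cdot)-\Phi\|_2$. This function is continuous, symmetric and subadditive on the group $W$. Let $j\geq2$ be maximal such that $\Delta$ does not vanish on $W_j$. Then $\Delta$ vanishes on the normal subgroup $W_{>j}=\bigoplus_{i>j}W_i$.

The following version of Mautner's argument shows that $\Delta$ does not vanish on $W_{j-1}$ either. For $Y\in W_{j-1}$ and $X\in W_1$ we have
$$(tY)\cdot(X/t)\cdot(-tY)\equiv X/t+[Y,X]\pmod{W_{>j}}.$$
If $\Delta$ vanished on $W_{j-1}$, then $\Delta(X/t+[Y,X])=\Delta(X/t)$, and $t\to\infty$ would give $\Delta([Y,X])=0$. These brackets span $W_j$, and modulo $W_{>j}$ the product on $W_j$ is addition. So $\Delta$ would vanish on $W_j$, a contradiction.

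One of $j-1$ and $j$ is even. Call it $\ell+1$, and choose a rational $Y_0\in W_{\ell+1}$ with $\Delta(Y_0)>0$. By Lemma~\ref{continuity}, there is a point $w$ such that $\Phi$ is essentially continuous at $w$ and at $Y_0\cdot w$, with values $c_1\neq c_2$. Put $\varepsilon=|c_1-c_2|/3$. Choose a rational $w_0$ so close to $w$ that $|\Phi-c_1|\leq\varepsilon$ almost everywhere near $w_0$ and $|\Phi-c_2|\leq\varepsilon$ almost everywhere near $Y_0\cdot w_0$. Let $Y=n_0Y_0$, where the integer $n_0\geq1$ is such that $w_0^{-1}\cdot Y\cdot w_0\in\Lambda$.

Let $\sigma_t$ be the endomorphism of $W$ that multiplies $W_i$ by $t^i$. With $\zeta$ a standard Gaussian vector in the coordinates of our basis, define
$$\Phi_T(w):=\frac1T\int_0^T\E\,\Phi\big((\sigma_{\exp(-u)}\zeta)\cdot w\big)\,du,\qquad h_T(t):=\Phi_T((tY)\cdot w_0).$$
The functions $h_T$ are uniformly bounded and have period $1$. Let $h$ be a weak-$*$ limit of them along a sequence $T\to\infty$. It is within $\varepsilon$ of $c_1$ near $0$ and within $\varepsilon$ of $c_2$ near $1/n_0$, so it is not constant.

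Define a random $r\in W^{[2]}$ by $r_i(x,y)=\sum_{l=0}^i\binom il^{1/2}x^ly^{i-l}\zeta_{il}$, where the $\zeta_{il}$ are independent standard Gaussian vectors in $W_i$. Then $r(v)$ is distributed like $\sigma_{|v|}\zeta$. For \emph{every} $p\in W^{[2]}$, the element $(\sigma_{\exp(-u)}r)\cdot p$ has a density, so it satisfies the inequality in~(\ref{pattern}) almost surely. Take expectations and average over $u\in[0,T]$. In the term indexed by $v=(m,n)$, the factor $|v|$ only shifts $u$ by $\log|v|$. Therefore
\begin{equation}\label{everywhere}
\big|S_{a,b}[\Phi_T(p(m,n))]\big|\leq C\|a\|_*\|b\|_*+O_{a,b,\Phi}(1/T)
\end{equation}
uniformly for all $p\in W^{[2]}$.

Apply this with $w_z=(zY)\cdot w_0$ and $p(x,y)=(\theta x^\ell yY)\cdot\sigma_xw_z$. Whenever $w_z^{-1}\cdot\sigma_mw_z\in\Lambda$, we have $\Phi_T(p(m,n))=h_T(z+\theta m^\ell n)$. This condition holds for $m=1$. If $z$ is rational, then $w_z^{-1}\cdot\sigma_mw_z$ is a polynomial in $m-1$ with rational coefficients and no constant term, so the condition holds on some class $1+q_z\Z$. Taking weak-$*$ limits in the variable $\theta$ in~(\ref{everywhere}) gives~(\ref{admissible}) in both cases.
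\end{proof}

\begin{lemma}\label{circle}
For odd $\ell$, every $\ell$-admissible function $h$ is constant almost everywhere.
\end{lemma}

\begin{proof}
We show that the Hilbert transform of $h$ vanishes, in an averaged sense, at every rational point. If $h$ is not constant, this will force a certain bounded function to exceed its own essential supremum.

Fix a smooth probability density $\varphi$ supported in $[1,2]$. For $u\in L^\infty(\T)$ and $\rho\neq0$ put
$$u(z;\rho):=\int u(z+\rho t)\varphi(t)\,dt,\qquad u^\circ(z;\rho):=u(z;\rho)-u(z;-\rho).$$
Both $u^\circ(z;\rho)$ and $\partial_\rho u(z;\rho)$ are $O(\|u\|_\infty/|\rho|)$. For $\rho>0$ define
$$H_\rho u(z):=\int_0^\infty\min\{1,y/\rho\}\,u^\circ(z;y)\,\frac{dy}y.$$
For a bounded measurable function $G(\rho)$ on $(0,\infty)$, let $\LIM G$ be the limit of $\frac1T\int_0^TG(\exp(-t))\,dt$ along a fixed free ultrafilter on the positive integers $T$. This functional is linear, positive and dilation invariant, and it extends $\lim_{\rho\to0}$. By dominated convergence, every finite signed measure $\lambda$ on $(0,\infty)$ satisfies
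\begin{equation}\label{mass}
\LIM\int G(y\rho)\,d\lambda(y)=\lambda((0,\infty))\LIM G.
\end{equation}
Finally put $u^\pm(z):=\LIM u(z;\pm\rho)$.

\medskip
{\bf Step 1}: For rational $z$, the function $\rho\mapsto H_\rho h(z)$ is bounded and $\LIM H_\rho h(z)=0$.

In~(\ref{admissible}) take $b=w_{B/\varepsilon}-w_{\rho/\varepsilon}$ and $\theta=\varepsilon t$, and integrate against $\varphi(t)$. Let $\varepsilon\to0$, so that the sum over $n$ coprime to $m$ becomes a Riemann integral, and then let $B\to\infty$. Since $\ell$ is odd, this inner sum tends to $\frac{\phi(|m|)}{|m|}\sgn(m)H_{\rho|m|^\ell}h(z)$, where $\phi$ is Euler's function. Hence
$$\Big|\sum_{m\neq0}\frac{a(m)\phi(|m|)}{m^2}H_{\rho|m|^\ell}h(z)\Big|\leq4C\|a\|_*.$$
The choice $a=1_{\{1\}}$ gives boundedness. Now let $a$ be the restriction of $w_M$ to $1+q_z\Z$ and apply $\LIM$. We get
$$|\LIM H_\rho h(z)|\sum_{m\neq0}\frac{a(m)\phi(|m|)}{m^2}\leq8C.$$
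The sum diverges as $M\to\infty$, because $\phi(m)=\Omega(m/\log m)$. This completes Step 1.

\medskip
Suppose now that $\widehat h(k_0)\neq0$ for some $k_0\neq0$. Multiplying $h$ by a constant of modulus $1$, we may assume that $J:=-\pi i\sgn(k_0)\widehat h(k_0)$ is positive. Let $q>|k_0|$ be a prime and set
$$g(t):=h(t)e(-k_0t),\qquad g_0(t):=\frac1q\sum_{r=1}^qg(t+r/q),\qquad g_1:=g-g_0.$$
Put $G(\rho):=g_0^\circ(0;\rho)$.

\medskip
{\bf Step 2}: We have $\LIM\sum_{n\geq1}G(n\rho)/n=J$.

The function $h_0(t)=e(k_0t)g_0(t)$ is a linear combination of rational translates of $h$. So $H_\rho h_0(0)$ is bounded and its $\LIM$ is $0$. Since $g_0-h_0=O(|t|)$, as $\rho\to0$ we have
$$H_\rho(g_0-h_0)(0)\to\pi\int_0^1g_0(t)(1-e(k_0t))\cot(\pi t)\,dt=J.$$
For the last equality, $(1-e(k_0t))\cot\pi t$ is a trigonometric polynomial of degree $|k_0|<q$ with constant term $-i\sgn(k_0)$, while $g_0$ has period $1/q$ and mean $\widehat h(k_0)$. Thus $H_\rho g_0(0)$ is bounded and its $\LIM$ is $J$.

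Applying~(\ref{mass}) to $H_\rho g_0(0)-H_{2\rho}g_0(0)$ gives $0=\log2\cdot\LIM G$. Now $\sum_{n\geq1}G(n\rho)/n-H_\rho g_0(0)$ equals
$$-\int_0^1G(y\rho)\,dy+\sum_{n\geq1}\Big(\frac{G(n\rho)}n-\int_n^{n+1}G(y\rho)\frac{dy}y\Big).$$
The terms of this series are $O(n^{-2})$ uniformly in $\rho$. By~(\ref{mass}), each of them and the first integral have $\LIM$ equal to $0$. This proves Step 2.

\medskip
{\bf Step 3}: A bounded function $D$ and its values to the right of $r/q$.

Use case (a) with $z=0$ and $b(n)=w_M(n)e(nt)$. For almost every $\theta$, the bound holds for all rational $t$, hence for all $t$, and so for $t=-k_0\theta$. Thus the functions $\sum_{n\neq0}w_M(n)g(n\theta)/n$ are bounded by $2C$ almost everywhere. Put
$$\gamma_j(n):=\int_0^1(g(n\theta)-\widehat g(0))e(-j\theta)\,d\theta\qquad(n\neq0).$$
For fixed $j$ this vanishes for all but finitely many $n$. So, as $M\to\infty$, our functions converge weak-$*$ to a $D\in L^\infty(\T)$ with $\widehat D(j)=\sum_{n\neq0}\gamma_j(n)/n$.

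For $1\leq r<q$ and $\rho>0$ we obtain
$$D(r/q;\rho)=\sum_{n\geq1}\frac{G(n\rho)}n+\sum_{n\geq1}\frac{g_1(nr/q;n\rho)-g_1(-nr/q;-n\rho)}n.$$
The second series converges uniformly in $\rho$. Indeed, $g_1$ sums to zero on every coset of $\frac1q\Z/\Z$, so by the bound on $\partial_\rho$, any $q$ consecutive terms starting at $n$ sum to $O_q(n^{-2})$. Step 2 now gives
\begin{equation}\label{jump}
D^+(r/q)=J+\sum_{n\geq1}\frac{g_1^+(nr/q)-g_1^-(-nr/q)}n.
\end{equation}

\medskip
{\bf Step 4}: The limit $q\to\infty$.

Neither $D$ nor $g^\pm$ depends on $q$. By case (a) and Lemma~\ref{continuity} for $W/\Lambda=\T$, the function $g$ is essentially continuous almost everywhere. The bounded functions $g^\pm$ are continuous at each such point. So they are Riemann integrable and equal to $g$ almost everywhere.

Fix $j\in\Z$ and let $A(n)=\frac1q\sum_{r=1}^{q-1}g_1^+(nr/q)e(-jr/q)$. On $\frac1q\Z/\Z$, the function $g_1^+$ is $g^+$ minus its mean over that group. Riemann integrability therefore gives $A(n)\to\gamma_j(n)$ for each fixed $n\geq1$.

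The sequence $A$ has period $q$ and sums to zero over a period. For $q\nmid n$, the value $A(n)$ differs by $O(1/q)$ from the discrete Fourier coefficient of $r\mapsto g_1^+(r/q)$ at $jn^{-1}\bmod q$. The coefficient at $0$ vanishes, so Parseval's identity gives $\sum_{n=1}^q|A(n)|^2=O(1)$ for every $j$, including $j=0$. Use Cauchy--Schwarz for $n\leq q$. For $n>q$ use partial summation, the partial sums of $A$ being $O(q^{1/2})$. It follows that $\sum_{n>M}A(n)/n=O(M^{-1/2})$ uniformly in $q\geq M$.

The terms with $g_1^-$ are handled in the same way. Hence~(\ref{jump}) yields
$$\frac1q\sum_{r=1}^{q-1}\big(D^+(r/q)-J\big)e(-jr/q)\to\widehat D(j).$$
Let $\Sigma$ be the essential supremum of $\Re D$, so that $\Re D^+\leq\Sigma$ everywhere. For any translate $\kappa$ of a Fej\'er kernel we conclude that
$$J+\int\kappa\,\Re D=\lim_{q\to\infty}\frac1q\sum_{r=1}^{q-1}\kappa(r/q)\,\Re D^+(r/q)\leq\Sigma.$$
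The supremum of $\int\kappa\,\Re D$ over all such $\kappa$ is $\Sigma$. This contradicts $J>0$.
\end{proof}

It remains to put these lemmas together.

\begin{proof}[Proof of the Main Lemma]
Suppose the conclusion fails. Passing to a subsequence and multiplying by $i$ if necessary, we may assume $\|\Re F_\nu\|_2^2\geq\delta>0$. Fix an integer $M$ with $\sum_{n\neq0}w_M(n)/|n|>2C^2/\delta$.

Assume first that $\|F_\nu\|_{U^{2M}}\to0$. Put $u_n=\Re F_\nu(\alpha+n\beta)$ and form the Riesz product
$$\Pi:=\prod_{0<|n|<M}\big(1+\sgn(n)u_n/C\big),$$
which is non-negative and bounded. Expand $\Pi$ and $\Pi u_n$. By Lemma~\ref{facts}(i), every monomial containing some $u_{n'}$ to the first power has integral $o(1)$ over $\T^2$. Thus
$$\iint\Pi=1+o(1),\qquad\iint\Pi u_n=\frac{\sgn(n)}C\|\Re F_\nu\|_2^2+o(1).$$
Tameness with $a=1_{\{1\}}$ and $b=w_M$ says that $\sum_nw_M(n)u_n/n\leq2C$ outside a set of measure $o(1)$. Integrating against $\Pi$ contradicts the choice of $M$.

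So Lemma~\ref{inverse} applies to a subsequence and provides $W/\Lambda$, $\psi$, $X_\nu$ and $R$. The functions $F_\nu(R\,\cdot)$ are again $C$-tame, and their Fourier coefficients tend to $0$ uniformly. Let $\Phi$ be their limit from Lemma~\ref{limit}. By~(\ref{weak}) we have $\int\Phi\psi\neq0$, so $\Phi\neq0$.

For a horizontal character $\vartheta$, the function $\xi\mapsto e(\vartheta(\xi X_\nu))$ is a character of $\T$. So~(\ref{weak}) also gives $\int\Phi\,e(\vartheta)=0$. The functions $e(\vartheta)$ span a dense subspace of the $[W,W]$-invariant functions in $L^2(W/\Lambda)$. Hence $\Phi$ is not $[W,W]$-invariant. Lemma~\ref{restriction} now produces a non-constant admissible function, which Lemma~\ref{circle} rules out.
\end{proof}

\section{Proof of the Lower Bound for Many Progressions}

We enlarge the Fourier transform of the coloring in $j+1$ stages. A stage that uses $r$ new frequencies gains a factor of order $r^{1/2}$. The random choice of the frequencies is modeled on Erd\H{o}s's argument for finding complete multipartite hypergraphs~\cite{erdos}.

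\begin{proof}[Proof of Theorem~\ref{ManyTheo}]
Let $\chi$ be a coloring, $f=N^{-1/2}\chi$, $K=\disc(\HH_{kAP},f)$ and $d=k-1$. Lemma~\ref{flat} gives $K\geq1/30$, which proves~(\ref{many}) if $k<20j$. Assume $k\geq20j$.

We have $\int\Re F=0$ and $\int(\Re F)^2=1/2$. So for some $t\geq1/2$ the set $\{|\Re F|\geq t\}$ has measure at least $t^{-3}/16$. Replacing $\chi$ by $-\chi$ if necessary, we may assume that $\{\Re F\geq t\}$ has measure at least $t^{-3}/32$. If $t>\log N$, Lemma~\ref{flat} finishes the proof, so let $t\leq\log N$. Let $\mu_0$ be the average of the uniform probability densities on this set and on $\T$. Then
$$A_0:=\Re\int F\mu_0\geq\frac t2,\qquad\frac{\sup\mu_0}{\inf\mu_0}\leq B:=1+32t^3.$$
Set $r_{j+1}=\lfloor k/5\rfloor$ and
$$r_1=\dots=r_j=r:=\Big\lfloor\min\Big\{\frac k{5j},\Big(\frac{\log N}{10\log B}\Big)^{1/j}\Big\}\Big\rfloor\geq1.$$

\medskip
{\bf Step 1}: The random frequencies.

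At stage $l=1,\dots,j+1$, choose independently a uniform $\gamma_l\in\T$ and points $\xi_{l,1},\dots,\xi_{l,r_l}$ with density $\mu_{l-1}$. Put $\alpha_{l,i}=\xi_{l,i}-\gamma_l$. Let $\mu_l$ be the conditional density of $\gamma_l$ given all $\alpha_{l',i}$ with $l'\leq l$. It is proportional to $\prod_i\mu_{l-1}(\,\cdot+\alpha_{l,i})$. For $l\leq j$ it follows that $\sup\mu_l/\inf\mu_l\leq B^{r^l}$, and so $\mu_l\leq N^{1/10}$.

\medskip
{\bf Step 2}: The gain at one stage.

Let $\lambda_l=1/(2\sqrt{r_l})$ and $\kappa_0(y)=1-\cos2\pi y$. Let $\psi_l$ be the convolution of $\kappa_0$ with the periodic function equal to $e(\lambda_l(y-\frac12))$ on $(0,1)$. Then $|\psi_l|\leq1$ and $\psi_l(y)=c_0+c_1e(y)+c_{-1}e(-y)$, where
$$c_0=\frac{\sin\pi\lambda_l}{\pi\lambda_l}\geq1-\frac{\pi^2}{24r_l},\qquad c_1=\frac{\sin\pi\lambda_l}{2\pi(1-\lambda_l)}\geq\frac{\lambda_l}\pi.$$
In particular $r_lc_0^{r_l-1}c_1\geq\sqrt{r_l}/13$.

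Put $f_0=f$ and $f_l(x)=f_{l-1}(x)\prod_i\psi_l(x\alpha_{l,i})$. Let $F_l(\xi)=\sum_xf_l(x)e(x\xi)$ and
$$A_l:=\E\,\Re F_l(\gamma_l)=\E\,\Re\int F_l\mu_l.$$
Given the earlier stages, and with $\mu=\mu_{l-1}$, the expectation of $F_l(\gamma_l)$ is
$$\sum_xf_{l-1}(x)\int_0^1e(x\gamma)\big(c_0+c_1\widehat\mu(-x)e(-x\gamma)+c_{-1}\widehat\mu(x)e(x\gamma)\big)^{r_l}d\gamma.$$
The bracket lies in the unit disc. Expanding its power to first order about $c_0$ leaves an error $O(r_l^2|\widehat\mu(x)|^2)$. Since $|f_{l-1}|\leq N^{-1/2}$ and $\sum_x|\widehat\mu(x)|^2\leq N^{1/10}$, we get
$$A_l=r_lc_0^{r_l-1}c_1A_{l-1}+O(N^{-1/3}).$$
As $14^k=N^{o(1)}$, induction gives $A_l\geq\sqrt{r_l}\,A_{l-1}/14$. Hence
\begin{equation}\label{gain}
A_{j+1}\geq14^{-j-1}\,\frac t2\,\big(r^j\lfloor k/5\rfloor\big)^{1/2}.
\end{equation}

\medskip
{\bf Step 3}: The frequencies are usually good.

Form $\alpha\in\T^d$ from all the $\alpha_{l,i}$, some additional independent uniform coordinates, and $\gamma_{j+1}$ as the last coordinate. There are at least $3k/5-2\geq k/2$ additional coordinates.

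Call an integer $x\geq1$ \emph{exceptional} for $\mu_l$ if $\sum_{1\leq n\leq1/\tau}|\widehat{\mu_l}(nx)|>1$. By Cauchy--Schwarz and Parseval, each of $\mu_0,\dots,\mu_j$ has at most $\tau^{-2}N^{1/10}$ exceptional integers. These do not depend on the additional coordinates. So the probability that one of them makes $\alpha$ bad is at most
$$k\tau^{-2}N^{1/10}(2\tau)^{k/2}\leq k2^kN^{-3/10}.$$

If $x$ is not exceptional for $\mu_l$, majorizing an interval by a Fej\'er kernel shows that $\{\xi\mid\|x\xi-y\|\leq\tau\}$ has $\mu_l$-measure $O(\tau)$, uniformly in $y$. Condition at each stage on the earlier stages and on $\gamma_l$. For a fixed $x$, the probability that it is exceptional for none of $\mu_0,\dots,\mu_j$ and has $\|x\alpha_i\|\leq\tau$ for all $i$ is then at most $(O(\tau))^d$. The sum over $x\leq\tau N$ is at most $e^{O(d)}N^{-k\eta}$. Altogether, $\alpha$ is bad with probability $o(3^{-d})$.

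\medskip
{\bf Step 4}: Comparison with the discrepancy.

For $i<d$, let $\theta_i=\lambda_l$ if the $i$th coordinate comes from stage $l$, and $\theta_i=0$ if it is an additional one. Take
$$P:=\Big\{y\ \Big|\ 0<y_i<1\ (i<d),\ \ 0<y_d+\sum_{i<d}\theta_iy_i<\tfrac12\Big\}$$
and $\kappa(y):=e(y_d)\prod_{i<d}\kappa_0(y_i)$. These satisfy the hypotheses of Lemma~\ref{transfer}, and $\|\kappa\|_1=1$. For fixed $y_1,\dots,y_{d-1}\in(0,1)$, the Fourier coefficient of $1_P$ in $y_d$ at frequency $1$ is $e(\sum\theta_iy_i)/(\pi\sqrt{-1})$. Therefore
$$\Big|\sum_xf(x)(\kappa*1_P)(x\alpha)\Big|=\frac1\pi|F_{j+1}(\gamma_{j+1})|.$$
Lemma~\ref{transfer} gives $|F_{j+1}(\gamma_{j+1})|\leq2\pi K$ when $\alpha$ is good. For every $\alpha$, expanding the factors $\psi_l$ and using Lemma~\ref{flat} gives $|F_{j+1}|\leq30\cdot3^dK$. By Step 3 it follows that $A_{j+1}\leq7K$.

Combine this with~(\ref{gain}), with $t^2=\Omega(\log B)$, and with
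$$r^j\geq2^{-j}\min\Big\{\Big(\frac k{5j}\Big)^j,\frac{\log N}{10\log B}\Big\}.$$
We obtain $K\geq c^{\,j}(k\min\{(k/j)^j,\log N\})^{1/2}$, which is~(\ref{many}).
\end{proof}

\end{document}
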